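# On theta-type lower bounds for the Grothendieck constant of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which relaxations of the chromatic number bound the Grothendieck constant $K(G)$ of a graph from below, a problem that goes back to Alon, Makarychev, Makarychev and Naor. It was recently shown that the Lovász number $\vartheta(\overline G)$ can tend to infinity while $K(G)$ stays bounded. We settle the problem for Schrijver's variant of this number, the vector chromatic number: every graph satisfies $K(G)\ge\frac1{64}\sqrt{\ln\chi_v(G)}$, and this is best possible up to the constant, even for edge-transitive graphs. We also prove that if $G$ has $n$ vertices and $\vartheta(\overline G)\ge n^\beta$, with $0<\beta\le\frac12$, then $K(G)\ge(\log n)^{\beta-o(1)}$. Graphs with bounded Grothendieck constant satisfy $\vartheta(\overline G)\le n^{O(1/\log\log n)}$. The lower bounds come from Schur products with Gram matrices of orthonormal representations. We end with open questions on the dependence on $n$.

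## 1. Introduction

The Grothendieck constant $K(G)$, introduced by Alon, Makarychev, Makarychev and Naor [2], is the integrality gap of the standard semidefinite program (SDP) for maximizing, over sign vectors, a quadratic form supported on the edges of $G$. Grothendieck's inequality says that it is bounded on bipartite graphs; see [10] for a survey. For general graphs, [2] gives the sandwich theorem

$$c\log\omega(G)\le K(G)\le C\log\vartheta(\overline G),\tag{1}$$

where $\omega$ is the clique number, $\vartheta$ is the Lovász theta number, and $c,C>0$ are absolute constants.

The two sides of (1) can be far apart. For the random graph $G(n,\frac12)$ they have orders $\log\log n$ and $\log n$. Alon and Berger [1] showed that the upper bound has the right order for random graphs. They obtained a similar estimate for regular graphs whose nontrivial eigenvalues are all small in absolute value.

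The authors of [2] asked what lower bound on $K(G)$ the theta number guarantees, and Alon later asked whether it is logarithmic; see [17] for the history. Two recent preprints give negative answers. The first [17] constructs triangle-free graphs with $\vartheta(\overline G)=\chi(G)=t$ and $K(G)=o(\log t)$. The second proves the following.

**Theorem 1.1** ([18]). *As $\vartheta(\overline G)\to\infty$, the least asymptotic value of $K(G)$ is the classical real Grothendieck constant.*

This leaves the clique bound as the only unbounded lower bound we know of that applies to all graphs. The natural remaining candidate is the vector chromatic number $\chi_v(G)$ of Karger, Motwani and Sudan [9]. It equals Schrijver's theta number [15] of $\overline G$, and

$$\omega(G)\le\chi_v(G)\le\vartheta(\overline G).$$

We formulate two versions of the question from [2] that Theorem 1.1 does not decide.

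**Problem 1.2.** (a) *What lower bound on $K(G)$ does $\chi_v(G)$ guarantee?* (b) *Can $K(G)$ stay bounded while $\vartheta(\overline G)$ grows as a power of the number of vertices?*

We solve both parts. One step in part (b) resembles an idea of Carli Silva, Coutinho, Oliveira and Tunçel [5]. They study the maximum $\varphi_k$ of the sum of the $k$ largest eigenvalues of the Gram matrix $Y$ of an orthonormal representation. To compare it with an SDP, they take the Schur product of $Y$ with the matrix that certifies this eigenvalue sum. The product keeps the zero pattern of the first factor and the spectral bounds of the second.

We use an analogous product for a Schatten norm, where it becomes $Y\circ Y^{p-1}$. This matrix is supported on the edges and the diagonal, and it dominates an entrywise nonnegative matrix in the semidefinite order. A second Schur product turns such a pair into a quadratic form with a large integrality gap.

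### Our contributions

Our main result is that the answer to Problem 1.2(a) is the square root of the logarithm.

- In Section 2 we prove a general lower bound on $K(G)$ and deduce the sandwich theorem
$$\tfrac1{64}\sqrt{\ln\chi_v(G)}\le K(G)\le C\ln\vartheta(\overline G).$$
It gives a spectral lower bound with no hypothesis on the second eigenvalue.

- In Section 3 we construct, for every $t\ge2$, an edge-transitive graph with $\chi_v(G)\ge t$ and $K(G)\le250\sqrt{\ln t}$. Sublogarithmic examples first appeared in [17]; the point of ours is that they match the lower bound. This also determines, up to a constant factor, what $\vartheta(\overline G)$ itself guarantees for edge-transitive graphs.

- In Section 4 we bound $K(G)$ from below in terms of $\varphi_k(\overline G)$. The case $k=1$ answers Problem 1.2(b) in the negative. We do not know whether the exponent in this bound is optimal. We also show that no function of $\chi_v(G)$ bounds $K(G)$ from above.

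None of our proofs uses [17] or [18].

### Notation and background on $K(G)$

All graphs $G=(V,E)$ have at least one edge, and $n=|V|$. We write $A_G$ for the adjacency matrix, $J=\mathbf 1\mathbf 1^{\mathsf T}$ for the all-ones matrix, $\circ$ for the Schur (entrywise) product, and $\langle A,B\rangle=\operatorname{tr}AB$ for symmetric $A,B$. By Schur's product theorem, $A\preceq B$ and $M\succeq0$ imply $A\circ M\preceq B\circ M$.

For a symmetric matrix $A$ with $A\circ A_G=A$, put

$$\operatorname{sdp}(A)=\max\{\langle A,Z\rangle: Z\succeq0,\ \operatorname{diag}Z=\mathbf 1\},\qquad \operatorname{opt}(A)=\max_{f\in\{\pm1\}^V}f^{\mathsf T}Af.$$

Since $A$ has zero diagonal, the second maximum may also be taken over $[-1,1]^V$. The constant $K(G)\ge1$ is the least $K$ with $\operatorname{sdp}(A)\le K\operatorname{opt}(A)$ for all such $A$.

We use the formulation

$$\chi_v(G)=\max\{\langle J,X\rangle:\ \operatorname{tr}X=1,\ A_{\overline G}\circ X=0,\ X\succeq0,\ X\ge0\},\tag{2}$$

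where $X\ge0$ is entrywise. Dropping this last constraint gives $\vartheta(\overline G)$. With eigenvalues in nonincreasing order, the parameter of [5] is

$$\varphi_k(\overline G)=\max\Big\{\sum_{i=1}^k\lambda_i(Y):\ Y\succeq0,\ \operatorname{diag}Y=\mathbf 1,\ A_{\overline G}\circ Y=0\Big\},\tag{3}$$

and $\varphi_1=\vartheta$ by [14].

We need two classical results. The first is Grothendieck's inequality in dual form; its constant is less than $2$ [12].

**(G)** If $R\succeq0$ has diagonal entries at most $1$ and $0\le\lambda\le\frac12$, then there are random vectors $\phi,\psi\in[-1,1]^V$ with $\mathbb E\,\phi\psi^{\mathsf T}=\lambda R$.

The second is the contraction principle; see [13, Section 4.2] and [16, Lemma 26.9].

**(C)** If $T\subseteq\mathbb R^V$ is bounded, the functions $\psi_u:\mathbb R\to\mathbb R$ are $1$-Lipschitz, and the $\zeta_u$ are independent uniform signs, then
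$$\mathbb E\sup_{t\in T}\sum_u\zeta_u\psi_u(t_u)\le\mathbb E\sup_{t\in T}\sum_u\zeta_ut_u.$$

## 2. Lower bounds from Schur products

Our quadratic forms reward the linear part of a function on the sphere and penalize its nonlinear part. This principle underlies the gap examples for complete graphs in [2, 11], and Alon and Berger [1] transferred such examples to pseudorandom graphs. Here positive semidefiniteness takes the place of pseudorandomness.

### 2.1. The main estimate

We first record that a bounded, nearly linear function on a net must be small.

**Lemma 2.1.** *For every integer $d\ge1$ there is a set $\mathcal X$ of $m$ unit vectors in $\mathbb R^d$, with $2^d\le m\le10^d$ and $\frac1m\sum_{y\in\mathcal X}yy^{\mathsf T}=\frac1dI$, that has the following property. Give $\mathcal X$ the uniform probability measure, and let $\Pi$ be the orthogonal projector of $L^2(\mathcal X)$ onto the linear functions. Then every $h:\mathcal X\to\mathbb R$ satisfies*

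$$\|\Pi h\|_1\le\frac2{\sqrt d}\Big(\|h\|_\infty+\sqrt m\,\|h-\Pi h\|_2\Big).$$

*Proof.* Let $\mathcal X=\{z/|z|:z\in\mathbb Z^d,\ 0<|z|^2\le4d\}$. It contains the normalized sign vectors, and

$$m\le e^{d/2}\Big(\sum_{j\in\mathbb Z}e^{-j^2/8}\Big)^d\le\big(e^{1/2}(1+\sqrt{8\pi})\big)^d\le10^d.$$

Invariance under signed permutations of coordinates gives the second moment identity.

For a unit vector $a$, round each coordinate of $\sqrt d\,a$ away from zero. The resulting integer vector $z$ has $|z|\le2\sqrt d$ and $\langle a,z\rangle\ge\sqrt d$. Hence the function $\langle a,\cdot\rangle$ has maximum at least $\frac12$ on $\mathcal X$, while its $L^2$ norm is $1/\sqrt d$. It follows that

$$\|\Pi h\|_1\le\|\Pi h\|_2\le\frac2{\sqrt d}\|\Pi h\|_\infty.$$

Finally, $\|\Pi h\|_\infty\le\|h\|_\infty+\sqrt m\,\|h-\Pi h\|_2$. ∎

**Theorem 2.2.** *Let $\varepsilon,\alpha\in(0,1]$, and let $Q,W,U$ be symmetric $V\times V$ matrices. Put $\pi=Q\mathbf 1$ and $D=\operatorname{Diag}(\pi)$. Suppose that*

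1. *$Q\ge0$ and $\langle J,Q\rangle=1$;*
2. *$0\preceq Q\preceq W\preceq U\preceq D$ and $\operatorname{tr}U\le\varepsilon$;*
3. *$A_{\overline G}\circ W=0$;*
4. *$g^{\mathsf T}Wg\le(g^{\mathsf T}Qg)^\alpha(g^{\mathsf T}Ug)^{1-\alpha}$ for every $g\in\mathbb R^V$.*

*Then*
$$K(G)\ge\frac1{64}\Big(\ln\frac1\varepsilon\Big)^{\alpha/2}.$$

*Proof.* Let $d=\lfloor\frac1{14}\ln\frac1\varepsilon\rfloor$. If $d=0$, the claim follows from $K(G)\ge1$. So assume $d\ge1$, note that $\varepsilon\le10^{-6d}$, and take $\mathcal X$, $m$, $\Pi$ from Lemma 2.1.

A vertex with $\pi_u=0$ indexes zero rows of $Q,W,U$ and may be ignored. Thus we assume $\pi>0$, and write $\langle g,g'\rangle_\pi=g^{\mathsf T}Dg'$. The matrix $P=D^{-1}Q$ is stochastic, and $0\preceq Q\preceq D$ gives

$$P^{\mathsf T}DP=QD^{-1}Q\preceq Q\preceq W\preceq U.\tag{4}$$

Consider the ellipsoid

$$\mathcal B=\{b\in\mathbb R^V:\ \langle b,g\rangle_\pi^2\le g^{\mathsf T}Ug\ \text{ for all }g\}.$$

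It satisfies $\max_{b\in\mathcal B}\langle b,g\rangle_\pi=(g^{\mathsf T}Ug)^{1/2}$. Its elements have $\|b\|_\pi\le1$, since $U\preceq D$. It contains $Pg$ whenever $\|g\|_\pi\le1$, by (4) and the self-adjointness of $P$ with respect to $\langle\cdot,\cdot\rangle_\pi$.

*Choice of labels.* Give each vertex $u$ an independent uniform label $x_u\in\mathcal X$, and define

$$Z_{uv}=\langle x_u,x_v\rangle,\qquad M=dZ,\qquad N_{uv}=m\,1[x_u=x_v]-M_{uv}.$$

The projection of the function $m1_{\{x_u\}}\in L^2(\mathcal X)$ under $\Pi$ is $d\langle x_u,\cdot\rangle$. Hence $M$ and $N$ are the Gram matrices of the images of these functions under $\Pi$ and $I-\Pi$, respectively. In particular, both are positive semidefinite.

For $y\in\mathcal X$, define $\xi^y\in\mathbb R^V$ by $\xi^y_u=m\,1[x_u=y]-1$. Consider the nonnegative random variables

$$\Delta_y=\max_{b\in\mathcal B}\langle\xi^y,|b|\rangle_\pi,\qquad \Delta'_y=\big((\xi^y)^{\mathsf T}U\xi^y\big)^{1/2},\qquad \Delta''=\langle W\circ N,Z\rangle,$$

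where $|b|$ is taken entrywise.

The entries of $\xi^y$ are independent, with mean zero and variance $m-1$. Thus $\mathbb E\Delta'_y\le\sqrt{m\varepsilon}$. If $\tilde\xi^y$ is an independent copy of $\xi^y$, then $|\xi_u^y-\tilde\xi_u^y|\le m$, so symmetrization and (C) give

$$\mathbb E\Delta_y\le\mathbb E\max_{b\in\mathcal B}\sum_u\zeta_u(\xi^y_u-\tilde\xi^y_u)\pi_u|b_u|\le m\,\mathbb E(\zeta^{\mathsf T}U\zeta)^{1/2}\le m\sqrt\varepsilon.$$

For $u\ne v$ we have $\mathbb EN_{uv}Z_{uv}=1-d\cdot\frac1d=0$. Therefore $\mathbb E\Delta''=(m-d)\operatorname{tr}W\le m\varepsilon$. We may thus fix the labels so that

$$\sum_y(\Delta_y+\Delta'_y)+m\Delta''\le3m^2\sqrt\varepsilon\le\tfrac12.\tag{5}$$

Let $B=W\circ(M-mN)$, and let $A$ be $B$ with its diagonal replaced by zeros. By hypothesis 3, $A$ is supported on $E$. Since $m\ge2d$,

$$-m^2\varepsilon\le\operatorname{tr}B\le0.\tag{6}$$

*The semidefinite value.* The matrix $dZ\circ Z-J$ is the Gram matrix of the matrices $\sqrt d\,(x_ux_u^{\mathsf T}-\frac1dI)$. Hence $\langle W\circ M,Z\rangle\ge\langle W,J\rangle\ge1$. By (5) and (6),

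$$\operatorname{sdp}(A)\ge\langle B,Z\rangle\ge1-m\Delta''\ge\tfrac12.\tag{7}$$

*The integral value.* Fix $f\in\{\pm1\}^V$, and define $t\ge0$ by $t^2=m\,f^{\mathsf T}(W\circ N)f$. We estimate $f^{\mathsf T}(U\circ M)f$ and $f^{\mathsf T}(Q\circ M)f$ in turn.

Put $f^y=f\circ(\mathbf 1+\xi^y)$. For $b\in\mathcal B$,

$$\langle b,f^y\rangle_\pi\le\langle|b|,\mathbf 1+\xi^y\rangle_\pi\le1+\Delta_y\le\tfrac32.$$

Therefore

$$f^{\mathsf T}(U\circ M)f\le f^{\mathsf T}\big(U\circ(M+N)\big)f=\frac1m\sum_y(f^y)^{\mathsf T}Uf^y\le\frac94.\tag{8}$$

Next, for each vertex $u$, define $h_u:\mathcal X\to\mathbb R$ by $h_u(y)=(Pf^y)_u$. As $P$ is stochastic, $|h_u(y)|\le1+(P\xi^y)_u$. By (4) and (5),

$$\sum_u\pi_u\|h_u\|_\infty\le1+\sum_y\|P\xi^y\|_\pi\le1+\sum_y\Delta'_y\le\tfrac32.$$

Since $h_u=\sum_vP_{uv}f_v\,m1_{\{x_v\}}$, inequality (4) and Schur's product theorem give

$$\sum_u\pi_u\|h_u-\Pi h_u\|_2^2=f^{\mathsf T}\big((P^{\mathsf T}DP)\circ N\big)f\le\frac{t^2}m.$$

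Lemma 2.1 and the Cauchy–Schwarz inequality now yield

$$\sum_u\pi_u\|\Pi h_u\|_1\le\frac{3+2t}{\sqrt d}.$$

Put $b^y_u=(\Pi h_u)(y)=d\sum_vP_{uv}f_v\langle x_v,y\rangle$, so that $b^y\in d\,\mathcal B$. Then

$$\begin{aligned}f^{\mathsf T}(Q\circ M)f=\sum_u\pi_uf_u\,(\Pi h_u)(x_u)&\le\frac1m\sum_y\langle\mathbf 1+\xi^y,|b^y|\rangle_\pi\\&\le\sum_u\pi_u\|\Pi h_u\|_1+\frac dm\sum_y\Delta_y\le\frac{4+2t}{\sqrt d},\end{aligned}\tag{9}$$

where the last step uses $m\ge2^d\ge d^{3/2}$.

Write $M=\sum_ia^i(a^i)^{\mathsf T}$. Apply hypothesis 4 to each vector $f\circ a^i$, and sum using Hölder's inequality. With $\delta=d^{-\alpha/2}\le1$, (8) and (9) give

$$f^{\mathsf T}(W\circ M)f\le\Big(\frac{4+2t}{\sqrt d}\Big)^{\alpha}\Big(\frac94\Big)^{1-\alpha}\le(4+2t)\delta.$$

Hence $f^{\mathsf T}Bf\le4\delta+2t\delta-t^2\le5\delta$. By (6) and $m^2\varepsilon\le10^{-4d}\le\delta$, we obtain $\operatorname{opt}(A)\le6\delta$.

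Together with (7), this gives $K(G)\ge d^{\alpha/2}/12$. The theorem follows because $d\ge\frac1{28}\ln\frac1\varepsilon$ and $12\sqrt{28}<64$. ∎

### 2.2. A sandwich theorem

**Theorem 2.3.** *For every graph $G$,*
$$K(G)\ge\tfrac1{64}\sqrt{\ln\chi_v(G)}.$$

*Proof.* Let $X$ be optimal in (2), and put $Q=W=U=X/\chi_v(G)$. Then $D-Q$ is the Laplacian of a graph with nonnegative weights, so $Q\preceq D$. Apply Theorem 2.2 with $\alpha=1$ and $\varepsilon=1/\chi_v(G)$. ∎

**Corollary 2.4.** *If $\lambda_1$ and $\lambda_n$ are the extreme eigenvalues of $A_G$, then*
$$K(G)\ge\tfrac1{64}\sqrt{\ln(1+\lambda_1/|\lambda_n|)}.$$
*If $G$ is edge-transitive, then $K(G)\ge\frac1{64}\sqrt{\ln\vartheta(\overline G)}$.*

*Proof.* Let $h$ be a nonnegative unit eigenvector for $\lambda_1$. The matrix $(I+A_G/|\lambda_n|)\circ hh^{\mathsf T}$ is feasible in (2), which gives the known bound [8]

$$\chi_v(G)\ge1+\lambda_1/|\lambda_n|.\tag{10}$$

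If $G$ is edge-transitive, average an optimal solution for $\vartheta(\overline G)$ over the automorphism group. The result is constant on the edges, and the constant is positive because $\vartheta(\overline G)>1$. Thus $\chi_v(G)=\vartheta(\overline G)$. ∎

## 3. The square root cannot be improved

We construct Cayley graphs in which all edges have the same empirical distribution of coordinate differences. They are relatives of the Frankl–Rödl graphs [7].

Let $d\ge9$ be a perfect square, and put $\eta=(3/4)^d<\frac16$. Write the elements of the multiplicative group $\Omega=\{\pm1\}^{d+2}$ as $(a,\sigma,\tau)$, with $a\in\{\pm1\}^d$. For $F:\Omega\to\mathbb R$ and a character $\chi$, let $\widehat F(\chi)$ be the uniform average of $F\chi$. Define

$$\nu(a,\sigma,\tau)=\frac13+\frac13\Big(1+\frac1{\sqrt d}\sum_ia_i\Big)^2+\eta(\tau-\sigma).$$

This function is positive and takes rational values. Its Fourier expansion is

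$$\nu=1+\frac2{3\sqrt d}\sum_ia_i+\frac2{3d}\sum_{i<j}a_ia_j-\eta\sigma+\eta\tau.\tag{11}$$

In particular, $\nu$ is a probability density, and its only negative Fourier coefficient is $-\eta$.

Choose an integer $L\ge(d|\Omega|/\eta)^2$ such that every $L\nu(\omega)/|\Omega|$ is an even integer. Let $\Sigma\subseteq\Omega^L$ consist of the sequences in which each $\omega\in\Omega$ occurs exactly $L\nu(\omega)/|\Omega|$ times. Let $G_d$ be the graph on $V=\Omega^L$ in which $u$ and $v$ are adjacent when $(u_1v_1,\dots,u_Lv_L)\in\Sigma$. It has no loops. Translations and permutations of the $L$ coordinates show that it is vertex- and edge-transitive.

### 3.1. The least eigenvalue

**Lemma 3.1.** $\chi_v(G_d)\ge(4/3)^d$.

*Proof.* The eigenvalues of $A_{G_d}/|\Sigma|$ are the numbers

$$\lambda=\mathbb E\prod_{i=1}^L\chi_i(\omega_i),$$

where $\chi_1,\dots,\chi_L$ are characters of $\Omega$ and $(\omega_i)$ is uniform in $\Sigma$. All multiplicities are even, so $\prod_i\omega_i$ is the identity. Multiplying all the $\chi_i$ by one character therefore does not change $\lambda$. We may thus assume that the trivial character is a most frequent one among the $\chi_i$. Let $\ell$ be the number of nontrivial $\chi_i$.

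Compare sampling with and without replacement. The expectation of a $[-1,1]$-valued function of $r$ of the $\omega_i$ differs by at most $r^2/L$ from its expectation on independent samples with density $\nu$.

Suppose first that $\ell<d|\Omega|$. Every Fourier coefficient of $\nu$ lies in $[-\eta,1]$, and this interval is closed under multiplication. Hence

$$\lambda\ge\prod_i\widehat\nu(\chi_i)-\frac{\ell^2}L\ge-\eta-\eta^2.$$

Now suppose that $\ell\ge d|\Omega|$. Some nontrivial character $\chi$ occurs at least $d$ times, and so does the trivial character. Fix $d$ disjoint pairs $(i,j)$ with $\chi_i=\chi$ and $\chi_j=1$. Exchange $\omega_i$ and $\omega_j$ in the first pair for which $\chi(\omega_i)\ne\chi(\omega_j)$. On the sequences that have such a pair, this is an involution that reverses the sign of the product. Thus $|\lambda|$ is at most the probability that there is no such pair, and

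$$|\lambda|\le\Big(\frac{1+\widehat\nu(\chi)^2}2\Big)^d+\frac{4d^2}L\le\eta+\eta^2.$$

By (10), $\chi_v(G_d)\ge1+1/(\eta+\eta^2)\ge1/\eta$. ∎

### 3.2. Rounding

Truncating Gaussian projections is a standard way to round quadratic programs [2, 6]. We truncate a whole $d$-dimensional projection, and store it in the linear Fourier coefficients of a bounded odd function. By (11), the other coefficients of that function do not contribute. The coordinates $\sigma$ and $\tau$ serve to cancel the truncation error.

**Lemma 3.2.** $K(G_d)\le61\sqrt d$.

*Proof.* Consider the vectors $\mathbb E_a[\Phi(a)a]$, where $\Phi:\{\pm1\}^d\to[-1,1]$ is odd. They form a compact convex set whose support function is $x\mapsto\mathbb E_a|\langle a,x\rangle|$. By Khintchine's inequality, this is at least $|x|/\sqrt3$. So for every $w\in\mathbb R^d$ with $|w|\le1/\sqrt3$ there is such a function $\Phi_w$ with $\mathbb E_a[\Phi_w(a)a]=w$. We take the one of least Euclidean norm, which depends measurably on $w$.

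Let $(z_v)_{v\in V}$ be unit vectors. Let $\Gamma$ be a standard Gaussian matrix with $d$ rows, and put

$$g_v=\Gamma z_v,\qquad\tilde g_v=g_v\,1[\,|g_v|^2\le3d\,],\qquad w_v=\frac{\tilde g_v}{3\sqrt d}.$$

Then $|w_v|\le1/\sqrt3$. Define $\gamma$ by $\mathbb E|\tilde g_v|^2=(1-\gamma)d$. It equals the probability that a chi-squared variable with $d+2$ degrees of freedom exceeds $3d$. The exponential Markov inequality gives

$$\gamma\le2^{(d+2)/2}e^{-3d/4}\le2e^{-0.4d}\le\min\{2\eta,\ 0.055\}.$$

Put $r_v=\tilde g_v-(1-\gamma)g_v$. Then $\mathbb E\langle r_v,g_v\rangle=0$ and $\mathbb E|r_v|^2=\gamma(1-\gamma)d$. Since $\mathbb E[g_u\mid g_v]=\langle z_u,z_v\rangle g_v$, we also have $\mathbb E\langle r_v,g_u\rangle=0$ for every $u$. Therefore

$$\mathbb E\langle w_u,w_v\rangle=\tfrac19\big((1-\gamma)^2\langle z_u,z_v\rangle+\gamma R_{uv}\big),\tag{12}$$

where $R_{uv}=\mathbb E\langle r_u,r_v\rangle/(\gamma d)$ defines a positive semidefinite matrix with diagonal entries at most $1$.

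Let $\lambda=2\gamma/(27\eta\sqrt d)\le\frac12$, and take $\phi,\psi$ from (G). Define $F_v:\Omega\to[-1,1]$ by

$$F_v(a,\sigma,\tau)=\tfrac12\Phi_{w_v}(a)+\tfrac14\sigma(\phi_v+\psi_v)+\tfrac14\tau(\phi_v-\psi_v).$$

Finally, choose $i\in\{1,\dots,L\}$ and $b\in\Omega$ uniformly and independently of everything else, and set $f_v=F_v(bv_i)$.

If $u$ and $v$ are adjacent, then $u_iv_i$ has density $\nu$. Using (11), (12), and the fact that $\Phi_w$ is odd, we obtain

$$\begin{aligned}\mathbb Ef_uf_v&=\sum_\chi\widehat\nu(\chi)\,\mathbb E\big[\widehat F_u(\chi)\widehat F_v(\chi)\big]\\&=\frac1{6\sqrt d}\,\mathbb E\langle w_u,w_v\rangle-\frac{\eta\lambda}4R_{uv}=\frac{(1-\gamma)^2}{54\sqrt d}\,\langle z_u,z_v\rangle.\end{aligned}$$

The last coefficient is at least $1/(61\sqrt d)$. Taking $(z_v)$ optimal for a matrix $A$ supported on the edges gives $\operatorname{sdp}(A)\le61\sqrt d\,\operatorname{opt}(A)$. ∎

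We can now answer Problem 1.2(a).

**Theorem 3.3.** *For every real $t\ge2$,*
$$\tfrac1{64}\sqrt{\ln t}\le\inf\{K(G):\chi_v(G)\ge t\}\le250\sqrt{\ln t}.$$
*The same bounds hold for the infimum over edge-transitive graphs with $\vartheta(\overline G)\ge t$.*

*Proof.* The lower bounds are Theorem 2.3 and Corollary 2.4. For the upper bounds, let $d\ge9$ be the least perfect square with $(4/3)^d\ge t$. Then

$$\sqrt d\le\max\Big\{3,\ 1+\sqrt{\ln t/\ln(4/3)}\Big\}\le4\sqrt{\ln t}.$$

Apply Lemmas 3.1 and 3.2 to $G_d$. ∎

## 4. The $\varphi_k$ parameter and graphs with large theta number

An optimal matrix in (3) may have negative entries, so it need not define a random walk. We now use all three matrices in Theorem 2.2 to deal with this.

### 4.1. Schur products of powers

The monotonicity used in the next proof is a form of the Heinz inequality. The Schur square $Y\circ Y$, which corresponds to $p=2$, was used by Balla [3] to bound $\chi_v$ from below.

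**Lemma 4.1.** *Let $Y$ be feasible in (3), let $p\ge2$ and $0<s<1$, and put $\Lambda=(\frac1n\operatorname{tr}Y^p)^{1/p}\ge1$. Then*
$$K(G)\ge\tfrac1{64}(s\ln\Lambda)^{(1-s)/p}.$$

*Proof.* We may assume $s\ln\Lambda\ge1$, since $K(G)\ge1$. For $0<x<p$, define the positive semidefinite matrix

$$X_x=\frac{Y^x\circ Y^{p-x}}{\operatorname{tr}Y^p},$$

where powers are taken in the sense of matrices. All these matrices have the same row sums $\pi=\operatorname{diag}(Y^p)/\operatorname{tr}Y^p$. We apply Theorem 2.2 to

$$Q=X_{p/2},\qquad W=X_1,\qquad U=X_s.$$

The matrix $Q$ is a normalized entrywise square, so hypothesis 1 holds. The matrix $W$ has $Y$ as a Schur factor, so hypothesis 3 holds.

Let $(v_i)$ be an orthonormal eigenbasis of $Y$, with eigenvalues $\lambda_i$. For $g\in\mathbb R^V$, put $c_{ij}=(v_i^{\mathsf T}\operatorname{Diag}(g)v_j)^2/\operatorname{tr}Y^p$. Then $c_{ij}=c_{ji}\ge0$, and

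$$g^{\mathsf T}X_xg=\sum_{i,j}c_{ij}\lambda_i^x\lambda_j^{p-x},\qquad g^{\mathsf T}Dg=\sum_{i,j}c_{ij}\lambda_i^p.$$

The weighted arithmetic–geometric mean inequality gives $X_x\preceq D$. By Hölder's inequality, $x\mapsto g^{\mathsf T}X_xg$ is log-convex. It is also symmetric about $p/2$, hence nonincreasing on $(0,p/2]$. Thus $Q\preceq W\preceq U$. Log-convexity also gives hypothesis 4 with

$$\alpha=\frac{1-s}{p/2-s}\ge\frac{2(1-s)}p.$$

It remains to bound the trace. Concavity gives $(Y^s)_{uu}\le(Y_{uu})^s=1$. By the power mean inequality,

$$\operatorname{tr}U\le\frac{\operatorname{tr}Y^{p-s}}{\operatorname{tr}Y^p}\le\Lambda^{-s}.$$

The result follows with $\varepsilon=\Lambda^{-s}$. ∎

**Theorem 4.2.** *Let $G$ have $n$ vertices, let $k$ be a positive integer with $r=n/k\ge16$, and let $0<\beta\le\frac12$. If $\varphi_k(\overline G)\ge kr^\beta$, then*
$$K(G)\ge\frac1{256}\Big(\frac{\ln r}{(\ln\ln r)^2}\Big)^{\beta}.$$

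*Proof.* Let $Y$ be optimal in (3). Put $s=1/\ln\ln r\in(0,1)$ and $p=1/((1-s)\beta)>2$. By convexity, $\operatorname{tr}Y^p\ge kr^{\beta p}$. Hence $\Lambda\ge r^{\beta-1/p}=r^{s\beta}$, and Lemma 4.1 gives

$$64K(G)\ge(s^2\beta\ln r)^{(1-s)^2\beta}\ge(s^2\beta)^\beta(\ln r)^{\beta-2s\beta}=\beta^\beta e^{-2\beta}(s^2\ln r)^\beta.$$

Finally, $\beta^\beta e^{-2\beta}\ge e^{-1/e-1}>\frac14$. ∎

This answers Problem 1.2(b). It also shows that graphs exhibiting Theorem 1.1 must have superpolynomially many vertices in terms of their theta number.

**Corollary 4.3.** *For each fixed $K_0$, the graphs on $n$ vertices with $K(G)\le K_0$ satisfy $\vartheta(\overline G)\le n^{O(1/\log\log n)}$.*

*Proof.* Apply Theorem 4.2 with $k=1$ and $\beta=\min\{\frac12,\log_n\vartheta(\overline G)\}$. It gives $\beta\le(1+o(1))\ln(256K_0)/\ln\ln n$, which is less than $\frac12$ for large $n$. ∎

### 4.2. The parameter $\chi_v$ gives no upper bound

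Samorodnitsky showed that graphs joining distant points of the cube have exponentially large theta number in the complement; see Briët and Zuiddam [4], who also give an interpolation argument. We include a short proof of the estimate we need.

**Proposition 4.4.** *There are $c>0$ and arbitrarily large graphs with $\chi_v(G)\le6$ and $K(G)\ge(\ln n)^c$.*

*Proof.* Let $L=4000k$. Join $u,v\in\{\pm1\}^L$ when $\langle u,v\rangle\le-L/5$. If $X$ is feasible in (2), then

$$0\le\frac1L\sum_{u,v}X_{uv}\langle u,v\rangle\le1-\frac15(\langle J,X\rangle-1).$$

Hence $\chi_v(G)\le6$.

Let $T_\rho(u,v)=\prod_i\frac12(1+\rho u_iv_i)$. This matrix has eigenvalue $\rho^\ell$ on the characters of degree $\ell$, and $T_0=J/n$. For $-1\le\rho\le-\frac14$, Hoeffding's inequality bounds the row sums of $T_\rho-A_G\circ T_\rho$, and hence its operator norm, by $e^{-L/800}=e^{-5k}$.

For $1\le j\le k$, put $\rho_j=-\frac14-\frac j{20k}$ and $c_j=\prod_{i\ne j}\rho_i/(\rho_i-\rho_j)$. Then

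$$\sum_j|c_j|\le\sum_j\frac{(6k)^{k-1}}{(j-1)!\,(k-j)!}\le(12e)^k.$$

For $g(z)=z^\ell$, the residue theorem gives

$$\Big|g(0)-\sum_jc_jg(\rho_j)\Big|=\Big|\frac1{2\pi i}\oint_{|z|=1}\frac{g(z)}z\prod_j\frac{-\rho_j}{z-\rho_j}\,dz\Big|\le\Big(\frac37\Big)^k.$$

So $B=A_G\circ\sum_jc_jT_{\rho_j}$ satisfies

$$\|B-J/n\|\le(3/7)^k+(12e^{-4})^k\le2^{1-k}.$$

The matrix $Y=I+2^{k-1}B\succeq2^{k-1}J/n$ is feasible in (3). Thus $\vartheta(\overline G)\ge2^{k-1}=\frac12n^{1/4000}$, and Theorem 4.2 completes the proof. ∎

## 5. Conclusion

The Grothendieck constant lies between a multiple of $\sqrt{\log\chi_v(G)}$ and a multiple of $\log\vartheta(\overline G)$. Both orders are attained, by the graphs $G_d$ and by complete graphs. Neither parameter can replace the other: Theorem 1.1 excludes $\vartheta$ from the lower bound, and Proposition 4.4 excludes $\chi_v$ from the upper bound. The dependence on the number of vertices is only partly determined here.

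### Open questions

(i) Does Alon's question have a positive answer in the polynomial range? That is, does $\vartheta(\overline G)\ge n^\beta$ imply $K(G)\ge c(\beta)\log n$ for some $c(\beta)>0$?

(ii) How large can $\vartheta(\overline G)$ be for a graph on $n$ vertices with $K(G)\le2$? It is unbounded by Theorem 1.1, and at most $n^{O(1/\log\log n)}$ by Corollary 4.3.

(iii) Does $\inf\{K(G):\chi_v(G)\ge t\}/\sqrt{\ln t}$ converge as $t\to\infty$?
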